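\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimum Online Scheduling for All Norms of the Completion Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how well one preemptive schedule can approximate all norms of the job completion times at once. The setting is scheduling over a convex rate region with release dates, which includes unrelated machines, polytope scheduling, concurrent open shops and coflows with continuous rates. We show that the optimum simultaneous ratio is exactly $e$. It is achieved by a deterministic online rule that solves a problem with a linear objective for the horizon $t$ and runs the solution at speed $1/t$. No smaller ratio is achievable, even by a randomized offline schedule on identical machines with nested eligibility constraints. A discretized version of the rule attains $e+\varepsilon$ in polynomial time. For total weighted completion time alone, this improves the best published deterministic competitive ratio on preemptive unrelated machines from $3$ to $e$, and the best published polynomial-time ratio for polytope scheduling from $4$ to $e+\varepsilon$.
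\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} a polytope scheduling problem (PSP), jobs arrive over time and are processed at rates that must lie, at every instant, in a given packing polytope~\cite{IKM}. Such a model arises when jobs share heterogeneous machines, several resources in a cluster, or the links of a network. The quality of a schedule is usually measured by a norm of its vector of completion times. The $\ell_1$ norm measures average performance, the $\ell_\infty$ norm is the makespan, and the norms in between trade efficiency against fairness. Since the right norm is often unclear, it is natural to ask for one schedule that is close to optimum for all of them, and for the best factor that such a schedule can guarantee.

The online minimization of total weighted completion time was studied in~\cite{HSSW},~\cite{Chak} and~\cite{BKL}. In~\cite{HSSW}, time is divided into intervals of doubling length, and a set of jobs of maximum weight is completed in each interval, which yields the competitive ratio $4$. In~\cite{Chak}, the intervals are shifted at random, which yields $2.886$ in expectation. In~\cite{BKL}, these ratios are improved to $3$ and $2.443$, respectively, by algorithms that do not run in polynomial time. A related framework in~\cite{Khuller} gives a polynomial-time ratio of $10$ for concurrent open shops. A different approach is Proportional Fairness, which does not need the job sizes and was analyzed for the PSP in~\cite{IKM},~\cite{JLM} and~\cite{JLZ}. In~\cite{JLZ}, it is shown to be $4$-competitive for the PSP with release dates and $3$-competitive on unrelated machines, up to a factor $1+\varepsilon$ in polynomial time. As noted therein, $3$ is also the best known deterministic ratio on preemptive unrelated machines when the sizes are known.

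The simultaneous approximation of several objectives was considered in~\cite{SW},~\cite{GM},~\cite{GGKT} and~\cite{GMS}. In~\cite{SW}, schedules are shown to exist that are near-optimum for both makespan and total weighted completion time. In~\cite{GM}, simultaneous approximation is related to majorization, and in~\cite{GGKT} it is studied for covering and routing problems. In~\cite{GMS}, a doubling argument yields an offline nonpreemptive schedule on unrelated machines that is within a factor $4$ of the optimum for all symmetric norms of the completion times, or within a factor $8$ in polynomial time. The lower bound given therein is about $1.13$. To our knowledge, the optimum factor has not been determined, with or without preemption.

In this paper, we determine this factor for preemptive schedules. It equals $e$, and it is the same for online and offline algorithms and for deterministic and randomized ones. For the upper bound, we retain the maximum-weight subproblem of~\cite{HSSW}, but we relax it to a convex program, solve it for every horizon, and time-share the solutions. This can be viewed as a deterministic counterpart of the random shift in~\cite{Chak}. The rule does not depend on the norm, and the relaxation causes no further loss. For the lower bound, we use machines with nested eligibility sets, and we choose the numbers of jobs so that each of several $\ell_k$ norms measures the makespan of a different prefix of the job classes. Nested eligibility sets also lead to the constant $e$ in online load balancing~\cite{BFN}, and the same constant is the optimum ratio of randomized online bidding~\cite{CKNY}. In contrast with those bounds, ours holds for a scheduler that knows the entire instance.

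Section~\ref{sec:model} describes the model and the objectives. Section~\ref{sec:horizon} studies the problem with a fixed horizon, and Section~\ref{sec:general} uses it to determine the optimum simultaneous ratio. Section~\ref{sec:alg} presents the polynomial-time algorithm, and Section~\ref{sec:examples} gives two examples. Background material is collected in Appendix~\ref{app:background}, and the longer proofs are in the remaining appendices.

\paragraph*{Notation} The indicator vector of a set $S$ is denoted by $\one_S$, the all-ones vector by $\one$, and $\max\{a,0\}$ by $(a)_+$. Vector inequalities hold componentwise. A symmetric norm is a norm that is invariant under permutations and sign changes of the coordinates.

\section{System model and objectives}
\label{sec:model}
The system contains a finite set $\cO$ of tasks. Task $o$ has a size $p_o>0$ and a release date $r_o\geq0$. There are $n$ jobs. Job $j$ consists of a nonempty set $\cO_j\subseteq\cO$ and has a weight $w_j>0$, and its release date is $r_j=\max_{o\in\cO_j}r_o$. Every task belongs to at least one job, and jobs may share tasks.

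The rate region $\cP\subset\mathbb{R}_+^{\cO}$ is compact, convex and downward closed, and every task has a positive rate at some point of $\cP$. A schedule is a measurable function $\by:[0,\infty)\to\cP$ with $y_o(t)=0$ for $t<r_o$. Task $o$ is finished once the integral of $y_o$ reaches $p_o$, and any further processing of it is wasted. The completion time $C_j$ is the time at which the last task of job $j$ is finished. A schedule is feasible if all the entries of $\bC=(C_1,\dots,C_n)$ are finite. Feasible schedules exist, since the tasks can be processed one by one after the last release.

At time $t$, an online algorithm knows the released tasks and their sizes, the part of $\cP$ in which only these tasks have positive rates, and the jobs with $r_j\leq t$ together with their weights.

This model includes the following cases.
\begin{enumerate}
\item In the PSP, each job has one task and $\cP=\{\by\geq0\,|\,\boldsymbol{B}\by\leq\one\}$ for a nonnegative matrix $\boldsymbol{B}$. Allowing several tasks per job gives polytope scheduling with groups~\cite{LLM}.
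\item On unrelated machines with preemption and migration, each job has one task, and machine $i$ processes job $j$ at speed $v_{ij}\geq0$. The region $\cP$ consists of the vectors with $0\leq y_j\leq\sum_iv_{ij}z_{ij}$ for some fractional matching $(z_{ij})$ between machines and jobs.
\item In a preemptive concurrent open shop, each task requires one specified machine. In coflow scheduling with continuous rates, each task requires one input port and one output port. In both cases, $\cP$ bounds the total rate on each machine or port.
\end{enumerate}

Let $\cG$ be the set of all finite cost functions
\begin{equation}\label{eq:G}
g(t)=\int_0^th(u)\,du,
\end{equation}
where $h\geq0$ and $uh(u)$ is nondecreasing on $(0,\infty)$. This set contains $t^k$ for every $k>0$. It also contains every convex nondecreasing function $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$, since the right derivative of such a function is nonnegative and nondecreasing.

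\begin{definition}
A schedule with completion times $\bC$ is \emph{$\rho$-universal} if
\begin{equation}\label{eq:universal}
\sum_{j=1}^nw_j\,g(C_j/\rho)\leq\sum_{j=1}^nw_j\,g(C'_j)
\end{equation}
for every $g\in\cG$ and the completion times $\bC'$ of every feasible schedule.
\end{definition}

The schedule on the right of~\eqref{eq:universal} may be chosen offline and may depend on $g$. By Proposition~\ref{prop:norms} in Appendix~\ref{app:background}, a $\rho$-universal schedule is within a factor $\rho$ of the optimum for every weighted $\ell_k$ norm and for the makespan. With unit weights, the same holds for every symmetric norm. Our goal is to find the smallest $\rho$ that can be guaranteed on all instances.

\section{Problems with a fixed horizon}
\label{sec:horizon}
In this section we consider the weight that can be completed by a given time $t$. Let
\begin{equation}\label{eq:U}
U(t)=\min_{\bC'}\sum_{j:\,C'_j>t}w_j,
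\end{equation}
where the minimum is over all feasible schedules. The function $U$ is nonincreasing and vanishes for large $t$. The minimizing schedule depends on $t$, and in general no single schedule attains $U(t)$ for all $t$.

For $\bx\in[0,1]^n$, define $\bY(\bx)\in\mathbb{R}_+^{\cO}$ by
\begin{equation}
Y_o(\bx)=p_o\max\{x_j\,|\,o\in\cO_j\}.
\end{equation}
This is the work needed to process a fraction $x_j$ of every task of every job $j$. For $t>0$, consider the problem
\begin{subequations}\label{eq:LP}
\begin{align}
\max_{\bx\in[0,1]^n}\quad&\sum_{j=1}^nw_jx_j,\\
\text{subject to}\quad&\bY(\bx)\in t\cP,\label{eq:LPb}\\
&x_j=0\quad\text{if }r_j>t.\label{eq:LPc}
\end{align}
\end{subequations}
Since $\cP$ is convex and downward closed, the feasible set of~\eqref{eq:LP} is convex and grows with $t$. The problem involves only data that are known at time $t$. It does not take into account the work that has already been done.

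\begin{proposition}\label{prop:LP}
If a schedule completes a set $S$ of jobs by time $t$, then $\one_S$ is feasible for~\eqref{eq:LP}. Consequently, every optimum solution of~\eqref{eq:LP} satisfies $\sum_jw_j(1-x_j)\leq U(t)$.
\end{proposition}
\begin{proof}
Let $\by'$ be the schedule. Since $\cP$ is closed and convex, it contains the average $\bar{\by}=\frac1t\int_0^t\by'(u)\,du$. Every task $o$ of a job in $S$ satisfies $r_o\leq t$ and $p_o\leq t\bar y_o$. Hence~\eqref{eq:LPc} holds and $\bY(\one_S)\leq t\bar{\by}$, which gives~\eqref{eq:LPb}. The second claim follows by choosing a schedule that attains $U(t)$.
\end{proof}

We will time-share solutions of~\eqref{eq:LP} for different horizons. The following definition also allows solutions that are slightly out of date, which will be needed in Section~\ref{sec:alg}.

\begin{definition}\label{def:plan}
Let $\gamma\geq1$. A \emph{$\gamma$-plan} is a measurable function $\bx:(0,\infty)\to[0,1]^n$ such that, for every $t>0$, the vector $\bx(t)$ is feasible for~\eqref{eq:LP} and
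\begin{equation}\label{eq:plan}
\sum_{j=1}^nw_j\big(1-x_j(t)\big)\leq U(t/\gamma).
\end{equation}
The \emph{schedule of the plan} is given by $\by(0)=\boldsymbol{0}$ and
\begin{equation}\label{eq:rule}
\by(t)=\bY\big(\bx(t)\big)/t,\quad t>0.
\end{equation}
\end{definition}

By~\eqref{eq:LPb}, the rates in~\eqref{eq:rule} lie in $\cP$, and by~\eqref{eq:LPc} they vanish on unreleased tasks. In this schedule, job $j$ is complete as soon as the integral of $x_j(t)/t$ reaches $1$. Therefore, a job can finish late only if $1-x_j(t)$ has been large for a long time. The next result makes this precise. It is a form of the bathtub principle~\cite{LL}.

\begin{proposition}\label{prop:bathtub}
Let $C>0$, and let $\xi:(0,C)\to[0,1]$ be measurable with $\int_0^C\xi(t)\,dt/t\leq1$. Then, for every $g\in\cG$ with density $h$,
\begin{equation}\label{eq:bathtub}
g(C/e)\leq\int_0^C\big(1-\xi(t)\big)h(t)\,dt.
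\end{equation}
\end{proposition}
\begin{proof}
The right side is smallest when $\xi$ is the indicator of $[C/e,C)$. The comparison is carried out in Appendix~\ref{app:bathtub}.
\end{proof}

\section{Problems with general cost objectives}
\label{sec:general}
We now combine the results of Section~\ref{sec:horizon} to show that the ratio $e$ is achievable. We then show that it cannot be improved.

\subsection{Achievability of the ratio $e$}
\begin{theorem}\label{thm:upper}
The schedule of a $\gamma$-plan is feasible and $e\gamma$-universal. In particular, there is a deterministic online algorithm whose schedule is $e$-universal on every instance.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:bathtub} bounds the cost of each job by an integral that is linear in $1-x_j(t)$. The weighted sum of these integrals is then controlled by~\eqref{eq:plan}. See Appendix~\ref{app:upper}.
\end{proof}

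\begin{remark}\label{rem:extra}
$\ $
\begin{enumerate}
\item The online algorithm solves~\eqref{eq:LP} at every time $t$ and uses the rates in~\eqref{eq:rule}. It does not depend on the cost function.
\item The plan does not depend on the progress of the jobs. Hence capacity that is idle, or is assigned to finished tasks, can be given to any unfinished released tasks without affecting the guarantee.\hfill$\Box$
\end{enumerate}
\end{remark}

\subsection{An illustrative example}
The following example shows why some loss is unavoidable. Consider two machines of unit speed and two classes of very small jobs, each class with total size $1$. The first class can use both machines, and the second class can use only the second machine. The first class alone can be completed by time $1/2$, and both classes can be completed by time $1$.

Suppose that a schedule completes the first class by time $D_1$ and both classes by time $D_2$. The first machine is useless after $D_1$, so $D_1+D_2\geq2$. Thus, $D_1\leq\rho/2$ and $D_2\leq\rho$ can hold together only if $\rho\geq4/3$.

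The second target is the makespan. If the first class contains far more jobs than the second, then the first target is essentially an $\ell_k$ norm with a large finite $k$. The next theorem extends this construction to many classes.

\subsection{Optimality of the ratio $e$}
For an instance with unit weights, let $\OPT_k$ denote the minimum of $\|\bC'\|_k$ over all nonpreemptive schedules. This is at least the preemptive optimum, so a lower bound relative to $\OPT_k$ also holds relative to the preemptive optimum.

\begin{theorem}\label{thm:lower}
For every $\rho<e$, there is an instance on identical machines with nested eligibility sets, unit weights and all release dates equal to zero that has the following property. For every probability distribution over feasible schedules, with preemption and migration allowed, there is an integer $k\geq1$ such that
\begin{equation}
\mathrm{E}\big[\|\bC\|_k\big]>\rho\,\OPT_k.
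\end{equation}
\end{theorem}
\begin{proof}
The numbers of machines eligible for successive job classes decrease geometrically. One norm is assigned to each prefix of the classes, and a work count shows that the prefixes cannot all finish early. See Appendix~\ref{app:lower}.
\end{proof}

The instances of Theorem~\ref{thm:lower} are instances of unrelated machines, and hence of the PSP. Together with Theorem~\ref{thm:upper} and Proposition~\ref{prop:norms}, this gives the main result.

\begin{corollary}\label{cor:main}
In the model of Section~\ref{sec:model}, the smallest ratio that can be guaranteed simultaneously for all $\ell_k$ norms of the completion times is $e$. With unit weights, the same is true for all symmetric norms. Both statements remain true when the model is restricted to the PSP or to preemptive unrelated machines, and they hold for online and offline, deterministic and randomized algorithms.
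\end{corollary}

\begin{remark}
Theorem~\ref{thm:lower} also applies to the nonpreemptive offline problem of~\cite{GMS}. It raises the lower bound for that problem to $e$, while the upper bound given therein is $4$.\hfill$\Box$
\end{remark}

\section{Algorithm description and complexity analysis}
\label{sec:alg}
The rule of Theorem~\ref{thm:upper} changes its rates continuously. In this section, we show that a polynomial number of linear programs suffices. We assume that all data are rational, and that $\cP$ is given by explicit linear inequalities, possibly with auxiliary variables. This holds in all the cases listed in Section~\ref{sec:model}.

\subsection{Proposed algorithm}
Let $d_j>0$ be the smallest $t$ for which $\bY(\one_{\{j\}})\in t\cP$. This is the time that job $j$ needs when it is alone, and it can be computed when the job is released. Let
\begin{equation}\label{eq:tau0}
\tau_0=\min_j\max\{r_j,d_j\}.
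\end{equation}
An online algorithm can recognize $\tau_0$, since it is the first time $t$ at which some released job has $d_j\leq t$. For a rational $\varepsilon\in(0,1]$, let $\tau_q=(1+\varepsilon)^q\tau_0$. Algorithm~\ref{alg} solves~\eqref{eq:LP} only at these times.

\begin{algorithm}[t]
\caption{Computation of a universal schedule.}
\label{alg}
\begin{algorithmic}[1]
\STATE Wait until the time $\tau_0$ in~\eqref{eq:tau0}.
\FOR{$q=0,1,\dots$}
\STATE At time $\tau_q$, find an optimum solution $\bx^{(q)}$ of~\eqref{eq:LP} for $t=\tau_q$.
\STATE During $[\tau_q,\tau_{q+1})$, use rates whose average is at least $\bY(\bx^{(q)})/\tau_q$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The rate vector in step~4 lies in $\cP$, so it can simply be used throughout the interval. On unrelated machines it corresponds to a fractional matching. In that case, the fractional matching is decomposed in polynomial time into a convex combination of matchings~\cite{LawLab}, and these are time-shared within the interval. The result is an ordinary preemptive schedule, in which each job uses at most one machine at a time.

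\subsection{Complexity analysis}
\begin{theorem}\label{thm:poly}
Algorithm~\ref{alg} is online, and its schedule is $(1+\varepsilon)^2e$-universal. Let $T=\max\{\max_jr_j,\sum_jd_j\}$. All jobs are complete after
\begin{equation}\label{eq:count}
\big\lceil\log_{1+\varepsilon}(T/\tau_0)\big\rceil+\lceil1/\varepsilon\rceil
\end{equation}
iterations, and the running time is polynomial in the input length and in $1/\varepsilon$.
\end{theorem}
\begin{proof}
The solutions $\bx^{(q)}$ form a $(1+\varepsilon)$-plan, and each job finishes in the same interval as in the schedule of that plan, or earlier. See Appendix~\ref{app:poly}.
\end{proof}

Taking $g(t)=t$ in Theorems~\ref{thm:upper} and~\ref{thm:poly}, and rescaling $\varepsilon$, yields the following result for a single objective.

\begin{corollary}\label{cor:sum}
Total weighted completion time with release dates admits a deterministic $e$-competitive algorithm, and a deterministic polynomial-time $(e+\varepsilon)$-competitive algorithm for every $\varepsilon>0$. This holds for preemptive unrelated machines, for the PSP with or without groups, for preemptive concurrent open shops and for coflows with continuous rates.
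\end{corollary}

Corollary~\ref{cor:sum} improves the deterministic ratio $3$ of~\cite{BKL} and~\cite{JLZ} for preemptive unrelated machines, and the polynomial-time ratio $4$ of~\cite{JLZ} for the PSP. Unlike the algorithm of~\cite{JLZ}, ours needs the sizes of the released jobs. We do not claim that $e$ is optimum for this single objective. Indeed, the randomized algorithm of~\cite{BKL} has a smaller expected ratio for it, although not in polynomial time.

\section{Numerical examples}
\label{sec:examples}
\subsection{Example 1}
Consider one machine of unit speed and two jobs with unit weights and sizes $1$ and $2$, both released at time zero. The optimum solution of~\eqref{eq:LP} is
\begin{equation}
x_1(t)=\min\{t,1\},\quad x_2(t)=\min\{(t-1)_+/2,\,1\}.
\end{equation}
With the rates in~\eqref{eq:rule}, the first job finishes at time $1$. By time $3$, the second job has received a fraction $1-\frac12\ln3$ of its size, and it therefore finishes at time $3\sqrt3$. The completion times $(1,3)$ are optimum for every symmetric norm, so the ratio is at most $\sqrt3$. Reassigning the wasted capacity as in Remark~\ref{rem:extra} gives the optimum schedule.

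Without this reassignment, the bound of Theorem~\ref{thm:upper} is approached by a single job of size $p\leq r$ released at time $r$. This job finishes at time $er$, whereas the optimum is $r+p$.

\subsection{Example 2}
The instances in Appendix~\ref{app:lower} have $M$ job classes and an integer parameter $L$. For these parameters, the lower bound can be made arbitrarily close to
\begin{equation}
\Big(1+\frac1L\Big)^L\frac{M}{M+L}.
\end{equation}
For $(L,M)=(1,9)$, $(2,98)$, $(10,990)$ and $(100,99900)$, this value is approximately $1.800$, $2.205$, $2.568$ and $2.702$, respectively.

\section{Conclusion}
We considered preemptive scheduling over a convex rate region when the objective is not fixed in advance. The optimum simultaneous ratio for all norms of the completion times was shown to be $e$. This ratio is attained by a deterministic online rule, it is approached in polynomial time, and neither randomization nor knowledge of future jobs can improve it. Two questions are left open. The first is the optimum competitive ratio for one fixed norm. The second is the optimum simultaneous ratio of deterministic nonpreemptive offline schedules on unrelated machines, which is now known to lie between $e$ and $4$.

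\appendices
\section{Background}
\label{app:background}
This appendix records two standard facts in the form in which they are used.

\begin{proposition}\label{prop:norms}
Let $\bC$ be the completion times of a $\rho$-universal schedule, and let $\bC'$ be those of any feasible schedule. Then
\begin{equation}
\Big(\sum_jw_jC_j^k\Big)^{1/k}\leq\rho\Big(\sum_jw_j(C'_j)^k\Big)^{1/k}
\end{equation}
for all $k>0$, and $\max_jC_j\leq\rho\max_jC'_j$. If all the weights equal $1$, then $\|\bC\|\leq\rho\|\bC'\|$ for every symmetric norm.
\end{proposition}
\begin{proof}
The first claim is~\eqref{eq:universal} with $g(t)=t^k$, and the second follows by letting $k\to\infty$. For the third, the sum of the $\ell$ largest entries of $\boldsymbol{a}\in\mathbb{R}_+^n$ equals
\begin{equation}
\min_{\theta\geq0}\Big(\ell\theta+\sum_j(a_j-\theta)_+\Big).
\end{equation}
Applying~\eqref{eq:universal} with $g(t)=(t-\theta)_+$ shows that, for every $\ell$, this sum is no larger for $\bC/\rho$ than for $\bC'$. By Ky Fan's dominance theorem~\cite{MOA}, two nonnegative vectors that are related in this way satisfy the same inequality in every symmetric norm.
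\end{proof}

\begin{proposition}\label{prop:meas}
Let $\bx^*(t)$ be the optimum solution of~\eqref{eq:LP} with the smallest Euclidean norm. Then $\bx^*$ is a measurable function of $t$.
\end{proposition}
\begin{proof}
Let $X(t)$ be the feasible set of~\eqref{eq:LP}. It is compact and convex, so $\bx^*(t)$ exists and is unique. If $t<t'$ and no job is released in $(t,t']$, then
\begin{equation}
(t/t')X(t')\subseteq X(t)\subseteq X(t').
\end{equation}
Hence $X(t)$ is continuous between release dates. For $\lambda>0$, the unique maximizer $\bx_\lambda(t)$ of $\sum_jw_jx_j-\lambda\|\bx\|_2^2$ over $X(t)$ is therefore piecewise continuous in $t$. Comparing it with $\bx^*(t)$ shows that $\|\bx_\lambda(t)\|_2\leq\|\bx^*(t)\|_2$, and that its objective value in~\eqref{eq:LP} is within $\lambda n$ of the optimum. Thus $\bx_\lambda(t)\to\bx^*(t)$ as $\lambda\to0$, and $\bx^*$ is a pointwise limit of measurable functions.
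\end{proof}

\section{Proof of Proposition~\ref{prop:bathtub}}
\label{app:bathtub}
Let $a=C/e$ and $\mu=ah(a)$. Since $th(t)$ is nondecreasing, we have $h(t)\leq\mu/t$ for $t\leq a$ and $h(t)\geq\mu/t$ for $t\geq a$. Moreover, $\int_a^Cdt/t=1$. Hence
\begin{equation}
\begin{split}
\int_0^a\xi(t)h(t)\,dt&\leq\mu\int_0^a\frac{\xi(t)}{t}\,dt\\
&\leq\mu\Big(1-\int_a^C\frac{\xi(t)}{t}\,dt\Big)\\
&=\mu\int_a^C\frac{1-\xi(t)}{t}\,dt\\
&\leq\int_a^C\big(1-\xi(t)\big)h(t)\,dt,
\end{split}
\end{equation}
where the second inequality is the assumption on $\xi$. Adding $\int_0^a(1-\xi(t))h(t)\,dt$ to both sides gives~\eqref{eq:bathtub}.

\section{Proof of Theorem~\ref{thm:upper}}
\label{app:upper}
We first bound the cost of each job, and then sum over the jobs. The last step supplies the online algorithm.

\paragraph*{Step 1}
Under~\eqref{eq:rule}, every task $o\in\cO_j$ has rate at least $p_ox_j(t)/t$ at time $t$. Hence job $j$ is complete at any time $t$ with $\int_0^tx_j(u)\,du/u\geq1$. Since $U$ vanishes for large arguments, \eqref{eq:plan} forces $\bx(t)=\one$ for large $t$. The integral therefore diverges, and $C_j<\infty$. The integral is less than $1$ for every $t<C_j$, so
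\begin{equation}\label{eq:budget}
\int_0^{C_j}\frac{x_j(t)}{t}\,dt\leq1.
\end{equation}

Fix $g\in\cG$ with density $h$. The function $t\mapsto g(t/\gamma)$ also belongs to $\cG$, and its density is $h(t/\gamma)/\gamma$. Applying Proposition~\ref{prop:bathtub} to this function, with $\xi=x_j$ and $C=C_j$, yields
\begin{equation}\label{eq:perjob}
g\Big(\frac{C_j}{e\gamma}\Big)\leq\int_0^\infty\big(1-x_j(t)\big)\frac{h(t/\gamma)}{\gamma}\,dt,
\end{equation}
where the range of integration has been extended because the integrand is nonnegative.

\paragraph*{Step 2}
Let $\bC'$ be the completion times of any feasible schedule. Multiplying~\eqref{eq:perjob} by $w_j$, summing over $j$, and using~\eqref{eq:plan} and~\eqref{eq:U}, we obtain
\begin{equation}
\begin{split}
\sum_jw_j\,g\Big(\frac{C_j}{e\gamma}\Big)&\leq\int_0^\infty U(t/\gamma)\frac{h(t/\gamma)}{\gamma}\,dt\\
&=\int_0^\infty U(u)h(u)\,du\\
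&\leq\int_0^\infty\sum_{j:\,C'_j>u}w_j\,h(u)\,du\\
&=\sum_jw_j\,g(C'_j).
\end{split}
\end{equation}
Thus the schedule is $e\gamma$-universal.

\paragraph*{Step 3}
By Propositions~\ref{prop:LP} and~\ref{prop:meas}, the function $\bx^*$ is a $1$-plan. The vector $\bx^*(t)$ depends only on data that are known at time $t$, so the schedule of this plan is computed online.

\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}
\subsection{Construction of the instance}
Fix positive integers $L$ and $M$ and a rational $\eta\in(0,1)$. Let $e_L=(1+1/L)^L$, and define the integers
\begin{equation}
c_i=(L+1)^{M+1-i}L^i,\quad i=1,\dots,M+1,
\end{equation}
so that $c_i=(1+1/L)c_{i+1}$. There are $M$ groups of unit-speed machines. Group $i<M$ contains $s_i=c_i-c_{i+1}=c_{i+1}/L$ machines, and group $M$ contains $s_M=c_M$ machines.

There are $M$ classes of jobs. Class $l$ consists of $n_l$ jobs of size $1/n_l$, so its total size is $1$. These jobs may run only on the groups $l,\dots,M$, which contain $c_l$ machines in total. All the weights are $1$, and all the release dates are zero.

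Define the targets
\begin{equation}
T_i=\frac{L}{e_Lc_{i+1}},\quad i=1,\dots,M,
\end{equation}
which increase with $i$, and let $H=(1+\eta)T_M+M$. We need two properties of these numbers. First, let $a\leq i$ and $u=i-a+1$. Bernoulli's inequality, which holds for every integer exponent, gives
\begin{equation}\label{eq:hall}
c_aT_i=L\Big(1+\frac1L\Big)^{u-L}\geq L\Big(1+\frac{u-L}{L}\Big)=i-a+1.
\end{equation}
Second, $s_iT_i=1/e_L$ for $i<M$, and $s_MT_M=(L+1)/e_L$. Hence
\begin{equation}\label{eq:sum}
\sum_{i=1}^Ms_iT_i=\frac{M+L}{e_L}.
\end{equation}

It remains to choose the numbers of jobs and the norms. Let $\beta_1=1$. Given $\beta_i$, choose a positive integer $k_i$ such that
\begin{equation}\label{eq:k}
\big(\eta\beta_i/M\big)^{1/k_i}\geq\frac{1}{1+\eta}.
\end{equation}
If $i<M$, choose next a rational $\beta_{i+1}$ such that
\begin{equation}\label{eq:beta}
0<\beta_{i+1}\leq\min\big\{\beta_i,\,(T_1/H)^{k_i}\big\}.
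\end{equation}
Finally, let $n_l=\beta_ln_1$, where $n_1$ is chosen so that all the numbers $n_l$ and $\eta n_l$ are integers and $1/n_M\leq\eta T_1$. Every job then has size at most $\eta T_1$.

\subsection{Upper bound on each optimum}
Fix $i$. We construct a nonpreemptive schedule by considering the classes in the order $i,i-1,\dots,1$, and appending each job to an eligible machine whose current load is less than $T_i$.

Such a machine always exists. Otherwise, when some job of class $a$ is considered, all of its $c_a$ eligible machines have load at least $T_i$. By~\eqref{eq:hall}, the work assigned so far is then at least $i-a+1$. However, this work comes from the classes $a,\dots,i$ and excludes the current job, so it is less than $i-a+1$.

It follows that the classes $1,\dots,i$ are complete by time $T_i+\eta T_1\leq(1+\eta)T_i$. The remaining jobs are appended to one machine of group $M$, where they are complete by time $H$. Writing $k=k_i$, we have
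\begin{equation}
\OPT_k^k\leq\sum_{l\leq i}n_l\big((1+\eta)T_i\big)^k+\sum_{l>i}n_lH^k.
\end{equation}
For $l\leq i$ we have $n_l\leq n_1$, and for $l>i$, \eqref{eq:beta} gives $n_lH^k\leq n_1T_1^k$. Each of the $M$ terms is therefore at most $n_1((1+\eta)T_i)^k$, and
\begin{equation}\label{eq:opt}
\OPT_{k_i}\leq(Mn_1)^{1/k_i}(1+\eta)T_i.
\end{equation}

\subsection{Lower bound for an arbitrary schedule}
Consider any feasible schedule. In each class $l$, call the $\eta n_l$ jobs with the largest completion times \emph{late}, breaking ties arbitrarily. Let $Q_l$ be the smallest completion time of a late job of class $l$, and let $D_i=\max_{l\leq i}Q_l$.

The jobs that are not late have total size $(1-\eta)M$. If such a job is processed by group $i$, then its class $l$ satisfies $l\leq i$, and it is complete by time $Q_l\leq D_i$. Hence group $i$ supplies at most $s_iD_i$ of this work, and
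\begin{equation}\label{eq:work}
(1-\eta)M\leq\sum_{i=1}^Ms_iD_i.
\end{equation}

For $l\leq i$, at least $\eta n_l\geq\eta\beta_in_1$ jobs have completion time at least $Q_l$. Thus $\|\bC\|_{k_i}\geq(\eta\beta_in_1)^{1/k_i}D_i$. Dividing by~\eqref{eq:opt} and using~\eqref{eq:k} yields
\begin{equation}\label{eq:ratio}
\frac{\|\bC\|_{k_i}}{\OPT_{k_i}}\geq\frac{D_i}{(1+\eta)^2T_i}.
\end{equation}

Now suppose that a distribution over schedules satisfies $\mathrm{E}[\|\bC\|_{k_i}]\leq\rho\,\OPT_{k_i}$ for $i=1,\dots,M$. By~\eqref{eq:ratio}, $\mathrm{E}[D_i]\leq\rho(1+\eta)^2T_i$. Taking expectations in~\eqref{eq:work} and using~\eqref{eq:sum}, we conclude that
\begin{equation}
\rho\geq e_L\cdot\frac{M}{M+L}\cdot\frac{1-\eta}{(1+\eta)^2}.
\end{equation}
Given $\rho<e$, this inequality fails if we choose $L$ large, then $M$ large, and then $\eta$ small. For that instance, one of the exponents $k_1,\dots,k_M$ has the property stated in the theorem.

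\section{Proof of Theorem~\ref{thm:poly}}
\label{app:poly}
The algorithm is online because $\tau_0$ can be recognized online, and because the rates used in $[\tau_q,\tau_{q+1})$ depend only on data that are known at time $\tau_q$.

\paragraph*{Step 1}
Define $\bx(t)=\boldsymbol{0}$ for $t<\tau_0$ and $\bx(t)=\bx^{(q)}$ for $t\in[\tau_q,\tau_{q+1})$. We show that this is a $(1+\varepsilon)$-plan. The vector $\bx(t)$ is feasible for~\eqref{eq:LP}, since the feasible set grows with $t$.

By Proposition~\ref{prop:LP}, a job $j$ that is complete by time $u$ satisfies $r_j\leq u$ and $d_j\leq u$. Hence $U(u)=\sum_jw_j$ for $u<\tau_0$, and~\eqref{eq:plan} holds for $t<\tau_0$. For $t\in[\tau_q,\tau_{q+1})$, the same proposition gives
\begin{equation}
\sum_jw_j\big(1-x_j(t)\big)\leq U(\tau_q)\leq U\big(t/(1+\varepsilon)\big).
\end{equation}

\paragraph*{Step 2}
Let $\hat{\bC}$ be the completion times in the schedule of this plan. By Theorem~\ref{thm:upper}, that schedule is $(1+\varepsilon)e$-universal. Since $1/\tau_q\geq1/t$ on $[\tau_q,\tau_{q+1})$, Algorithm~\ref{alg} gives every task at least as much work in each of these intervals. Each $\hat C_j$ lies in $(\tau_q,\tau_{q+1}]$ for some $q\geq0$, and therefore
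\begin{equation}
C_j\leq\tau_{q+1}\leq(1+\varepsilon)\hat C_j.
\end{equation}
Since every $g\in\cG$ is nondecreasing, the schedule of Algorithm~\ref{alg} is $(1+\varepsilon)^2e$-universal.

\paragraph*{Step 3}
By the convexity of $\cP$,
\begin{equation}
\bY(\one)\leq\sum_j\bY(\one_{\{j\}})\in\Big(\sum_jd_j\Big)\cP.
\end{equation}
Hence, for $t\geq T$, the vector $\one$ is feasible for~\eqref{eq:LP} and is its only optimum solution. In every iteration with $\tau_q\geq T$, each task thus receives at least a fraction $\varepsilon$ of its size. This proves the bound in~\eqref{eq:count}.

The numbers $d_j$ are values of linear programs, so $\log(T/\tau_0)$ and the encoding lengths of the times $\tau_q$ are polynomial in the input length and in $1/\varepsilon$. Finally, \eqref{eq:LPb} holds if and only if there is a vector $\by\in t\cP$ with $y_o\geq p_ox_j$ for all $j$ and all $o\in\cO_j$. Each iteration therefore solves one linear program of polynomial size.

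\end{document}
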